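# Vortex Number and Level Crossings of Repulsive Bosons in a Large Rotating Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagonalization of small rotating lattices suggests that an $L\times L$ lattice holds up to $L-1$ vortices in the lowest band, and that their entry produces level crossings unless the particle number $n$ is a multiple of four. We solve this model for large $L$, any fixed $n$ and any on-site repulsion, including a hard core. The vortex number is $\frac2\pi(L-1)\arctan\omega$ minus an explicit term of order $L^{1/3}$, where $\omega$ is the scaled speed of the lattice edge. The quasi-angular momentum is $n$ times the vortex number, modulo four. If $4\nmid n$, the ground state undergoes at least $(1-o(1))L$ exact level crossings. If $4\mid n$, it stays nondegenerate over any compact range of $\omega>0$. The gas splits into four corner clouds, and vortex entry is controlled by the phase of the tunneling between them. We also prove, for every $L$, $n$ and finite repulsion, that fast rotation gives exactly $L-1$ vortices.

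## I. Introduction

A rotating optical lattice imposes circulation on a Bose gas while enhancing its correlations. Bhat *et al.* [1], extending Ref. [2], described this system by a Bose–Hubbard Hamiltonian with complex, position-dependent hopping. They diagonalized it for a few hard-core bosons on lattices up to $6\times6$, and for one particle on an $8\times8$ lattice. The phase winding around the perimeter rose in unit steps to $L-1$. The quasi-angular momentum followed the sequence $m=nl \bmod 4$, so that levels crossed except when $4\mid n$.

Analytic support for these findings comes from rings. Peden *et al.* [3] derived the sequence for hard-core bosons on a ring by the Jordan–Wigner transformation. In two dimensions the evidence has, to our knowledge, remained numerical. Wang and Yelin [4] saw a four-lobed ground state in a trapped lattice. A later study [5] proposed that an $L_x\times L_y$ rectangle holds at most the integer nearest to $\sqrt{(L_x-1)(L_y-1)}$ vortices.

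In this paper, we prove the selection rule for large two-dimensional lattices and determine the vortex number as a function of rotation speed. A large lattice behaves differently from a ring, because the particles collect at the corners. The ground state is then selected by an exponentially small complex amplitude for tunneling along an edge.

We use the interaction-matrix method of Helffer and Sjöstrand [6]. Helffer, Kachmar and Persson Sundqvist [7] showed, for one particle in the continuum, how the phase of such an amplitude produces repeated crossings in rotationally symmetric wells. Tunneling along a wall has been analyzed for magnetic Neumann problems [8] and for a Dirichlet wall in an electric field [9]. Here a Dirichlet wall and a flux act together, which makes the boundary layer non-self-adjoint. We control this layer with a random-walk representation, and we treat the interaction without expanding in its strength.

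Section II defines the model and states the results. Section III treats fast rotation. Section IV describes the states of one corner, and Section V follows them along an edge. Section VI assembles the many-particle ground state, and Section VII concludes.

## II. Bose–Hubbard model for a rotating lattice

### A. Hamiltonian

The sites are $z=(x,y)$ with $x,y\in\{-R,-R+1,\dots,R\}$ and $R=(L-1)/2$. In units of the hopping energy, the Hamiltonian of Ref. [1] is

$$
H=-\sum_{|z-z'|=1}M(z,z')\,a_z^\dagger a_{z'}+\frac U2\sum_z n_z(n_z-1),\qquad M(z,z')=1+i\lambda(x'y-y'x). \tag{1}
$$

In the notation of that paper, $\lambda=\hbar\Omega|\beta|d/t$. Reversing its sign conjugates $H$. The value $U=\infty$ means hard-core bosons. We set $\omega=\lambda R$, so that fixed $\omega$ corresponds to slow rotation, $\Omega\propto1/L$.

### B. Toolkit

Let $\Psi_n$ be the $n$-particle ground state and let $\rho(x,y)=(-y,x)$. The quasi-angular momentum $m$ is defined by $\Psi_n(\rho z_1,\dots,\rho z_n)=i^m\Psi_n(z_1,\dots,z_n)$.

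For the condensate wavefunction we take the standard transition amplitude [10]

$$\psi_n(z)=\langle\Psi_{n-1}|a_z|\Psi_n\rangle .$$

The vortex number $W$ is the sum of its phase increments counterclockwise around the perimeter, each taken in $(-\pi,\pi)$, divided by $2\pi$.

Reference [1] uses the leading eigenvector of the one-body density matrix instead. We prefer $\psi_n$ because this matrix turns out to have four asymptotically equal eigenvalues when $4\mid n$. We show that the two definitions give the same $W$ for $n\le3$, and for all $n$ at fast rotation.

### C. Results

For $|\xi|\le1$, write $1+i\omega\xi=J(\xi)e^{i\theta(\xi)}$, and put $J_1=J(1)$ and $\theta_1=\theta(1)=\arctan\omega$. Define $\kappa\ge0$, $\Gamma$, $b$ and $\Lambda$ by

$$
\begin{aligned}
\cosh\kappa(\xi)&=2-J(\xi)/J_1, &\Gamma(\xi)&=2J_1\sinh\kappa(\xi),\\
b(\xi)&=2J'(1)\cosh\kappa(\xi)+i\Gamma(\xi)[\theta'(1)+\theta'(\xi)], &\Lambda(\xi)&=a_1J(\xi)^{1/3}b(\xi)^{2/3}.
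\end{aligned}
$$

Here $-a_1$ is the first zero of the Airy function, and principal powers are used.

**Theorem 1.** *Fix $n\ge1$, $U\in(0,\infty]$, $\varepsilon>0$ and $I=[\omega_-,\omega_+]\subset(0,\infty)$. For all large $L$ there is a continuous function $\mathcal N$ on $I$ satisfying, uniformly,*

$$
\mathcal N(\omega)=\frac2\pi(L-1)\arctan\omega-\frac4\pi\Big(\frac{L-1}2\Big)^{1/3}\int_0^1\frac{\operatorname{Im}\Lambda}{\Gamma}\,d\xi+o(L^{1/3}), \tag{2}
$$

*and having the following properties.*

*(a) If $|\mathcal N(\omega)-N|\le\frac12-\varepsilon$ for an integer $N$, then $\Psi_n$ and $\Psi_{n-1}$ are nondegenerate, $\psi_n$ has no zero on the perimeter, and*

$$W=N,\qquad m\equiv nW \pmod 4 .$$

*(b) If $4\mid n$, then throughout $I$ the ground state is nondegenerate, has $m=0$, and has a gap of at least $c/L$.*

*(c) If $4\nmid n$, then $I$ contains at least $\mathcal N(\omega_+)-\mathcal N(\omega_-)-2$ exact ground-state level crossings. Consequently there are at least $(1-o(1))L$ crossings on $0<\Omega<\infty$.*

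*(d) In the situation of (a), the largest eigenvalue of the one-body density matrix is $n/4+\gamma_n\lceil n/4\rceil+o(1)$. Here $\gamma_n=0,\ \frac34,\ \frac14+\frac1{\sqrt2},\ \frac34$ for $n\equiv0,1,2,3 \pmod 4$. For $n\le3$, the corresponding eigenvector also has winding $N$.*

The integral in Eq. (2) is finite and positive. The limiting value $L-1$ is attained at every lattice size.

**Theorem 2.** *Consider Eq. (1) on a centered $L_x\times L_y$ rectangle, with $L_x,L_y\ge2$ and $L_x+L_y$ even. For every $n$ and finite $U$, and all sufficiently large $\Omega$, the ground state is nondegenerate and $W=(L_x+L_y)/2-1$, with either definition of the condensate wavefunction. On the square, $W=L-1$ and $m\equiv n(L-1)\pmod 4$.*

In particular, the geometric-mean rule of Ref. [5] does not hold in general for Eq. (1). A $2\times6$ lattice reaches three vortices rather than two.

## III. Saturation at fast rotation

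We first prove Theorem 2. Let $R_x,R_y$ be the half-widths, and let $\mathcal L=\partial M/\partial\lambda$ be the lattice angular momentum. The substitution $\psi=i^{\,y-x}g$ turns $\mathcal L$ into

$$X\otimes C+C\otimes Y,$$

where $X,Y$ multiply by the coordinates and $C$ is the adjacency matrix of a path.

Let $s_a(y)$ be the normalized sine eigenvectors of $C$, with eigenvalues $c_1>c_2>\cdots$ and signs chosen so that $s_a(R_y)>0$. They satisfy $s_a(-y)=(-1)^{a+1}s_a(y)$. Direct multiplication gives

$$[C,[C,Y]]=2\big(|R_y\rangle\langle R_y|-|{-R_y}\rangle\langle -R_y|\big).$$

Hence $\langle s_a,Ys_{a'}\rangle=4s_a(R_y)s_{a'}(R_y)/(c_a-c_{a'})^2>0$ when $a+a'$ is odd. It vanishes otherwise, by parity. Thus all off-diagonal entries of $\mathcal L$ are nonnegative in the mixed basis $\delta_x\otimes s_a$.

This matrix has two irreducible blocks. They are the eigenspaces of the first of the two symmetries

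$$\sigma_yg(x,y)=(-1)^{R_x-x}g(x,-y),\qquad \sigma_xg(x,y)=(-1)^{R_y-y}g(-x,y).$$

These symmetries commute because $L_x+L_y$ is even.

By the Perron–Frobenius theorem, each block has a simple top eigenvector with positive coefficients. This vector is strictly positive on the row $y=R_y$. On that row $\sigma_x$ is a pure reflection, so the vector has $\sigma_x=1$. Therefore every top eigenvector of $\mathcal L$ has $\sigma_x=1$. Exchanging the roles of $x$ and $y$ gives $\sigma_y=1$ as well. The top eigenvalue is therefore simple.

Its eigenvector $g$ is positive on the top row and the right column. By the two symmetries, it alternates in sign on the other two sides. The phase of $\psi$ thus advances by exactly $\pi/2$ on each of the $2(L_x+L_y-2)$ perimeter bonds.

As $\lambda\to\infty$, $H/\lambda$ converges to minus the sum of $\mathcal L$ over the particles, whose unique ground state is $\psi^{\otimes n}$. Nondegeneracy, winding and quasi-angular momentum are stable under this limit. ∎

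## IV. Corner states

The remaining sections prove Theorem 1. Constants $c,C>0$ are independent of $L$. Limits are taken along arbitrary sequences $L\to\infty$ on which $\omega\in I$ converges, so all estimates are uniform on $I$.

### A. Spectrum

We shift the energy so that the one-particle Hamiltonian is $h=4J_1-M$. Let $h_D$ be its restriction to $D=\{x,y>-R/2\}$, a region containing only the corner $(R,R)$. Set

$$\ell=R^{1/3},\qquad j=R+1-y,\qquad j'=R+1-x,\qquad \zeta=j/\ell,\qquad\zeta'=j'/\ell .$$

For $f$ extended by zero, summing over bonds gives

$$
\langle f,h_Df\rangle=\sum_{\langle zz'\rangle}|M|\,\Big|f(z)-\frac{M}{|M|}f(z')\Big|^2+\sum_zV|f|^2,\qquad V=4J_1-2J(\tfrac xR)-2J(\tfrac yR). \tag{3}
$$

On $D$ we have $V\ge c(j+j'-2)/R$.

A tilde denotes the change of gauge

$$f=\exp\{i(y-R)\theta(x/R)+i(R-x)\theta_1\}\,\tilde f .$$

The vertical hopping becomes $J(x/R)$. The hopping from $x+1$ to $x$ becomes $J(y/R)e^{i\alpha(x,y)}$, with

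$$\alpha(x,y)=-\frac jR\,[\theta'(1)+\theta'(x/R)]+O(R^{-1}+j^2R^{-2}). \tag{4}$$

By Eqs. (3) and (4), normalized functions of energy $O(\ell^{-2})$, rescaled and interpolated in $(\zeta',\zeta)$, are bounded in $H^1_0$ and precompact in $L^2$. The forms $\ell^2h_D$ converge on smooth test functions, and obey the corresponding lower bound on weak limits. Their limit is

$$-J_1(\partial_\zeta^2+\partial_{\zeta'}^2)+2J'(1)(\zeta+\zeta')$$

on the quadrant, with Dirichlet conditions. By the min–max principle, $h_D$ has lowest eigenvalue $e_1\asymp\ell^{-2}$ and a gap of at least $c\ell^{-2}$. With a suitable phase, its ground state $\varphi$ satisfies

$$\|\tilde\varphi-\varphi_\infty\|\to0,\qquad\varphi_\infty=\ell^{-1}\mathsf a(\zeta')\mathsf a(\zeta),$$

where $\mathsf a>0$ is the normalized half-line Airy ground state.

Let $e_k$ and $\Phi_k$ be the ground-state energy and wavefunction of $k\le n$ interacting bosons in $D$. Put $g_k=e_k-ke_1\ge0$. The coincidence sets $\mathcal C_{ab}=\{z_a=z_b\}$ have codimension two. Smooth functions vanishing near them are therefore dense in the limiting form domain, and using such trial functions gives $g_k=o(\ell^{-2})$.

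Since the interaction is nonnegative, it follows that $\Phi_k$ is nondegenerate, with gap at least $c\ell^{-2}$, and that $\|\Phi_k-\varphi^{\otimes k}\|\to0$. We fix its phase by $\langle\varphi^{\otimes k},\Phi_k\rangle>0$.

### B. Decay away from the corner

Define $S(\xi)=\int_\xi^1\kappa$ and $\sigma=S(0)$. Let $w(x)=RS(x/R)$, with $w=0$ for $x\ge R$. In $D$ we have $\kappa(\xi)\asymp\sqrt{1-\xi}$, and so $w(x)\asymp((j'-1)/\ell)^{3/2}$.

Write $\kappa_\pm(x)=|w(x\pm1)-w(x)|$. Since $\kappa$ decreases on $[0,1]$ and is smooth on $(-1,1)$,

$$e^{\vartheta\kappa_+}+e^{-\vartheta\kappa_-}\le2\cosh\big(\vartheta\kappa(x/R)\big)+C/R\qquad(0\le\vartheta\le1,\ x>-R/2). \tag{5}$$

**Lemma 1.** *For $0<\vartheta<1$, let $p(z)=\ell^{-1}\zeta\zeta'e^{-\vartheta[w(x)+w(y)]}$. Then $|\Phi_k(z_1,\dots,z_k)|\le C_\vartheta\prod_ap(z_a)$.*

*Proof.* Let $h^0=4J_1-|M|$ on $D$, where the modulus is taken entrywise. The function

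$$4J_1-2J(\tfrac yR)\cosh\big(\vartheta\kappa(\tfrac xR)\big)-2J(\tfrac xR)\cosh\big(\vartheta\kappa(\tfrac yR)\big)$$

is concave in $\vartheta$. It equals $V$ at $\vartheta=0$ and $4[J_1-J(\frac xR)][J_1-J(\frac yR)]/J_1\ge0$ at $\vartheta=1$. The factor $\zeta\zeta'$ only lowers the sum of neighboring values of $p$ relative to $p$. Equation (5) therefore gives

$$h^0p\ge[(1-\vartheta)V-C/R]\,p .$$

The triangle inequality gives $\sum_ah^0_a|\Phi_k|\le e_k|\Phi_k|$ pointwise, also for $U=\infty$. At a maximum of $|\Phi_k|/\prod_ap(z_a)$ we thus have $\sum_aV(z_a)\le C_\vartheta\ell^{-2}$. All $\zeta_a,\zeta_a'$ are then bounded, so it suffices to prove $|\Phi_k|\le C\prod_a\ell^{-1}\zeta_a\zeta_a'$.

Let $\Delta$ be the Dirichlet Laplacian of the lattice quadrant. Entrywise, $e^{-th^0}\le e^{tJ_1\Delta}$. The sine transform gives

$$\|e^{tJ_1\Delta}\delta_z\|\le Cjj't^{-3/2}. \tag{6}$$

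Apply the Cauchy–Schwarz inequality to $|\Phi_k|\le e^{te_k}(e^{-th^0})^{\otimes k}|\Phi_k|$ at $t=\ell^2$. ∎

### C. Effect of interaction

**Lemma 2.** *We have $g_2\ge c/R$ and $g_k=(1+o(1))\binom k2g_2$. Hence $e_{k+1}+e_{k-1}-2e_k\ge c/R$ for $k\ge1$.*

*Proof.* Let $K=\sum_a(h_{D,a}-e_1)$. The eigenvalue equation can be written

$$(K-g_k)\Phi_k=-\sum_{a<b}\nu_{ab}. \tag{7}$$

Here $\nu_{ab}$ is the restriction to $\mathcal C_{ab}$ of $U\Phi_k$ if $U<\infty$, and of $-K\Phi_k$ if $U=\infty$. In the second case it vanishes at multiple coincidences.

Let $r_k$ be the component of $\Phi_k$ orthogonal to $\varphi^{\otimes k}$. The gap and Eq. (3) give $\|r_k\|^2\le C\ell^2g_k$ and $\|\nabla r_k\|^2\le Cg_k$, where $\nabla$ is the covariant difference.

On $\mathcal C_{12}$, the squared norm of $\varphi^{\otimes k}$ is $\sum|\varphi|^4\ge c\ell^{-2}$, and that of $\Phi_k$ is at most $g_k/U$. By the one-dimensional trace inequality, that of $r_k$ is at most $2\|r_k\|\|\nabla r_k\|\le C\ell g_k$. Therefore $g_k\ge c\ell^{-3}=c/R$ for $k\ge2$.

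Next, $\|\nu_{ab}\|^2\le Cg_k$. For finite $U$ this follows from the bound just used. For $U=\infty$, $\nu_{ab}$ is bounded by the differences $\nabla\Phi_k$ on bonds touching $\mathcal C_{ab}$. On those bonds $\varphi^{\otimes k}$ contributes at most $C\|\varphi\|_\infty^2e_1\le C\ell^{-4}$ to the squared norm, and $r_k$ contributes at most $Cg_k$.

We also need

$$\|r_2\|=o(\ell\sqrt{g_2}). \tag{8}$$

The functions $r_2/(\ell\sqrt{g_2})$ have bounded norm and bounded scaled energy, so they are precompact. Off $\mathcal C_{12}$, the operator $\ell^2K$ maps them to $\ell\sqrt{g_2}\,\Phi_2\to0$. Test functions vanishing near $\mathcal C_{12}$ are dense, so every limit is a multiple of the noninteracting continuum ground state. It is also orthogonal to that state, which proves Eq. (8).

Pairing Eq. (7) with $\varphi^{\otimes k}$ gives

$$\langle\varphi^{\otimes k},\nu_{ab}\rangle=(1+o(1))\,g_k\Big/\binom k2 .$$

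Now pair Eq. (7) with $\Xi=\Phi_2\otimes\varphi^{\otimes(k-2)}$, and use Eq. (7) for $\Phi_2$. The terms belonging to the pair $12$ cancel for finite $U$ and vanish for $U=\infty$. Thus

$$(g_k-g_2)\langle\Xi,\Phi_k\rangle=\sum_{ab\ne12}\langle\Xi,\nu_{ab}\rangle .$$

The component $r_2$ of $\Xi$ contributes at most $C\|\varphi\|_\infty\|r_2\|\|\nu_{ab}\|=o(\sqrt{g_2g_k})$ to the right side. Hence $g_k/\binom k2-g_2=o(g_k+g_2)$. ∎

## V. Edge analysis

### A. The amplitude for removing one particle

Write $n=4k+r$ with $1\le r\le4$, and set

$$\chi(z)=\langle\Phi_k|a_z|\Phi_{k+1}\rangle,\qquad\mu=e_{k+1}-e_k,\qquad\mu_*=\lim\ell^2\mu .$$

Pair Eq. (7) for $k+1$ particles with $\Phi_k$ in $k$ of the variables. Interactions among those $k$ particles drop out as above. The remaining terms place a second particle at $z$, so Lemma 1 gives

$$(h_D-\mu)\chi=F,\qquad|F|\le Cp^3,\qquad|\chi|\le Cp. \tag{9}$$

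**Lemma 3.** *Uniformly in $z$, $\tilde\chi=\sqrt{k+1}\,\varphi_\infty+o(\ell^{-1}\zeta\zeta')$.*

*Proof.* The difference $f=\tilde\chi-\sqrt{k+1}\,\varphi_\infty$, extended to the quadrant, has $\|f\|\to0$. The transformed hoppings differ from $J_1$ by $O(\ell^{-2}(\zeta+\zeta'))$. Hence Eq. (9) and the Airy equation give $|\Delta f|\le C\ell^{-3}\zeta\zeta'$. Write

$$f=e^{tJ_1\Delta}f-J_1\int_0^te^{t'J_1\Delta}\Delta f\,dt',\qquad t=\eta\ell^2 .$$

The function $\zeta\zeta'$ is harmonic, so Eq. (6) yields $|f|\le(C_\eta\|f\|+C\eta)\,\ell^{-1}\zeta\zeta'$. Let $L\to\infty$ and then $\eta\to0$. ∎

The case $k=0$ of this lemma allows the normalization $\varphi(R,R)>0$. Reflection in the diagonal combined with complex conjugation is a symmetry, so nondegeneracy gives

$$\chi(y,x)=\overline{\chi(x,y)}. \tag{10}$$

With these phase choices, $\chi$ is continuous in $\omega$.

### B. Boundary layer

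Define the profile of column $x$ and its boundary value by

$$v_x(\zeta)=\ell e^{w(x)}\tilde\chi(x,y)/\zeta,\qquad c_x=v_x(1/\ell).$$

We measure profiles in the norm $\|v\|_*=\sup e^\zeta|v(\zeta)|$. Let $\mathcal X$ be the space of continuous functions on $[0,\infty)$ with $e^\zeta v\to0$ at infinity. Lattice profiles are compared with elements of $\mathcal X$ at the lattice points.

The profiles will be governed by

$$\mathsf A_\xi=-J(\xi)\Big(\partial_\zeta^2+\frac2\zeta\partial_\zeta\Big)+b(\xi)\zeta .$$

Under $v\mapsto\zeta v$, this is the complex Airy operator on the half-line with a Dirichlet condition. Since $\operatorname{Re}b>0$, it is sectorial with compact resolvent [11]. Its eigenvalues are the moduli of the Airy zeros multiplied by $J^{1/3}b^{2/3}$.

The eigenvalue of smallest real part is $\Lambda(\xi)$. With $\beta_\xi=(b/J)^{1/3}$, its eigenfunction is

$$u_\xi(\zeta)=\frac{\mathrm{Ai}(\beta_\xi\zeta-a_1)}{\beta_\xi\zeta\,\mathrm{Ai}'(-a_1)},\qquad u_\xi(0)=1,\qquad\int_0^\infty\zeta^2u_\xi^2\,d\zeta=\frac{J(\xi)}{b(\xi)}. \tag{11}$$

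The integral is nonzero, so the eigenvalue is algebraically simple. Consequently there is a bounded functional $\pi_\xi$, with $\pi_\xi(u_\xi)=1$, such that for large $\tau$

$$\|e^{-\tau(\mathsf A_\xi-\Lambda)}v-\pi_\xi(v)u_\xi\|_*\le Ce^{-c\tau}\|v\|_*. \tag{12}$$

In $L^2(\zeta^2d\zeta)$, this is the spectral decomposition of a holomorphic semigroup. To pass to $\|\cdot\|_*$, dominate the kernel by the one with $b$ replaced by $\operatorname{Re}b$. At a fixed time $\tau_1$, the Dirichlet kernel then has $L^2$ norm at most $C\min(\zeta,e^{-\tau_1\zeta\operatorname{Re}b})$ in its second variable. It suffices to take $\tau_1\operatorname{Re}b>1$. The constants are uniform for $\xi\in[-\frac14,1]$ and $\omega\in I$.

To connect $\mathsf A_\xi$ with the lattice, consider a continuous-time walk $(X_t,j_t)$ with jump rates

$$X\to X\pm1:\ \ J_1e^{\pm\kappa_\pm(X)},\qquad\quad j\to j\pm1:\ \ J(X/R)\,\frac{j\pm1}j .$$

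Its total rate is $Q(X)=4J_1+O(\ell^{-2}\zeta'^{-1/2})$. Let $\mathcal W_t$ be $\exp\int_0^t(\mu+Q-4J_1)$ multiplied by the following factors:

- $J(y/R)e^{i\alpha(X,y)}/J_1$ for each step $X\to X+1$;
- $J(y/R)e^{-i\alpha(X-1,y)}/J_1$ for each step $X\to X-1$.

Set $\mathcal W_t=0$ once the walk leaves $D$, and continue the horizontal rates as constants to the left of $D$.

Start the walk in a column $x'\le x$, and let $T$ be its hitting time of column $x$. Substitution into Eq. (9) and optional stopping give the Feynman–Kac formula

$$v_{x'}=\mathcal Tv_x+\mathbb E\int_0^T\mathcal W_t\,\mathsf f(X_t,j_t)\,dt,\qquad\mathcal Tv=\mathbb E[\mathcal W_T\,v(j_T/\ell)], \tag{13}$$

where $\mathsf f=\ell e^{w(x)}\tilde F/\zeta$. The required integrability is established in the next proof.

**Lemma 4.** *Suppose $x\ge-R/4$, $x/R\to\xi$, $(R-x)/\ell\to\infty$, and $(x-x')/(\ell^2\Gamma(x/R))\to\tau\in[0,\infty)$. Then:*

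*(i) $\mathcal T$ is uniformly bounded in $\|\cdot\|_*$, and the last term of Eq. (13) has norm at most $Ce^{-w(x)/2}$.*

*(ii) If $v^{(L)}\to v\in\mathcal X$, then $\mathcal Tv^{(L)}\to e^{-\tau(\mathsf A_\xi-\mu_*)}v$.*

*(iii) If $\tau>0$, then $\mathcal T$ maps every bounded sequence to one with a subsequence converging to an element of $\mathcal X$.*

*Proof.* Write $\Gamma=\Gamma(x/R)$, so that $\ell^2\Gamma^2\asymp(R-x)/\ell\to\infty$. The drift of $X$ is at least $c\Gamma$ everywhere to the left of $x$. Within distance $O(\ell^2\Gamma)=o(R-x)$ of $x$, it equals $(1+o(1))\Gamma$. Fluctuations over times of order $\ell^2$ are $O(\ell)=o(\ell^2\Gamma)$. Hence $T/\ell^2\to\tau$ in probability.

The generator multiplies $e^{a(x-X)}$ by at most $-ca\Gamma+Ca^2$. Taking $a=C'/(\ell^2\Gamma)$, with $C'$ arbitrary, shows that every exponential moment of $T/\ell^2$ is bounded for large $L$.

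We also have $|\mathcal W_t|\le e^{Ct/\ell^2}$. Since $j_t$ drifts upward, $\exp(-aj_t/\ell-C_at/\ell^2)$ is a supermartingale for each $a>0$. By Hölder's inequality, $\mathcal W_Te^{(j_0-j_T)/\ell}$ therefore has bounded moments of every order. This bounds $\mathcal T$ and supplies uniform integrability below.

Equation (9) with $\vartheta=2/3$ gives $|\mathsf f|\le C\ell^{-2}e^{-w(x)/2}e^{-\zeta}$ in all columns to the left of $x$. The same moment bounds then complete (i).

The vertical walk is a time change of simple random walk conditioned to stay positive. Under diffusive scaling, that walk converges to the three-dimensional Bessel process whenever the scaled starting points converge, including to zero [12]. The limiting generator is $J(\xi)(\partial_\zeta^2+2\zeta^{-1}\partial_\zeta)$. By Eq. (4) and the law of large numbers for the horizontal steps, jointly with this convergence,

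$$\mathcal W_T\to\exp\Big(\mu_*\tau-b(\xi)\int_0^\tau\zeta_t\,dt\Big).$$

This proves (ii) locally uniformly in the starting point. If $j_0/\ell\to\infty$, then $j_T/\ell\to\infty$ in probability. The weighted tails therefore vanish because $v\in\mathcal X$.

For (iii), note that $J(y/R)/J_1\le1-c(j-1)/R$ on $D$. Thus $\mathcal W_T\to0$ in probability when $\tau>0$ and $j_0/\ell\to\infty$, which controls the tails.

Now take two starting heights of order at most $\ell$ that differ by $o(\ell)$. Use the same $X$ for both, run the vertical walks independently until they meet, and let them move together afterwards. Independent Bessel processes with the same starting point cross immediately, and the lattice walks cannot cross without meeting. They therefore meet in time $o(\ell^2)$ in probability, and their weights differ by $o(1)$. The outputs are asymptotically equicontinuous, so the Arzelà–Ascoli theorem applies. ∎

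We can now follow $\chi$ from the corner through the classically forbidden region.

**Proposition 5.** *For large $L$, $c_x\ne0$ on $-R/4\le x\le R$. Uniformly on this range,*

$$\|v_x/c_x-u_{x/R}\|_*\to0,\qquad\arg(c_{x-1}/c_x)\to0,\qquad|c_x|=e^{O(\ell)} .$$

*Moreover, $c_{x-1}/c_x\to1$ uniformly for $|x|\le R/4$. Let $x_*\in\{-\frac12,0\}$ be a lattice column. If the argument is continued from $c_R>0$, then*

$$\arg c_{x_*}=-\ell\int_0^1\frac{\operatorname{Im}\Lambda}\Gamma\,d\xi+o(\ell). \tag{14}$$

*Proof.* Put $\epsilon_x=\|v_x/c_x-u_{x/R}\|_*$. For bounded $\zeta'$, Lemmas 1 and 3 give $\epsilon_x\to0$ and $\arg c_x\to0$. By a diagonal argument, this remains true up to a column $x_0$ whose scaled distance $\zeta_0'$ from the corner diverges sufficiently slowly. The Airy asymptotics give $e^{w(x_0)}\mathsf a(\zeta_0')\to\infty$, so we may assume $|c_{x_0}|\ge1$.

Fix a large $\tau_0$, and divide the rest of the edge into blocks by

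$$x_{s+1}=x_s-\lfloor\tau_0\ell^2\Gamma(x_s/R)\rfloor .$$

Then $\sqrt{\zeta_s'}\ge\sqrt{\zeta_0'}+cs$, so there are $O(\ell)$ blocks. We claim that for each small fixed $\eta>0$ and all large $L$,

$$\epsilon_{x_s}\le\eta,\qquad|c_{x_s}|\ge e^{-Cs}\qquad\text{for all }s .$$

Suppose this holds at $s$. Relative to $c_{x_s}$, the source term in Eq. (13) is at most $C\exp[Cs-c(\sqrt{\zeta_0'}+cs)^3]$. This tends to zero uniformly in $s$.

If the induction failed for arbitrarily large $L$, we could take a subsequence of first failing blocks with $x_s/R\to\xi$. Write $v_{x_s}/c_{x_s}=u_\xi+f$, with $\|f\|_*\le\eta+o(1)$. Propagate first over scaled time $1$. By Lemma 4(iii), the image of $f$ has a subsequential limit of norm at most $C\eta$. Over the remaining time $\tau_0-1$, Lemma 4(ii) and Eq. (12) give

$$\frac{v_{x_{s+1}}}{c_{x_s}}\to e^{-\tau_0(\Lambda-\mu_*)}\Big[(1+O(\eta))\,u_\xi+O(\eta e^{-c\tau_0})\Big].$$

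The constants here do not depend on $\tau_0$ or $\eta$. For large $\tau_0$, division by the boundary value gives $\epsilon_{x_{s+1}}\le\eta/2$. The ratio $|c_{x_{s+1}}/c_{x_s}|$ is also bounded above and below. This contradicts the failure and proves the claim.

At scaled time $\tau\le\tau_0$ inside a block, parts (i) and (ii) of Lemma 4 give

$$v_x/c_{x_s}=e^{-\tau(\Lambda-\mu_*)}u_\xi+O(\eta).$$

Hence $\epsilon_x=O(\eta)$ and $c_{x-1}/c_x=1+O(\eta)$. The phase changes across the block by $-\tau_0\operatorname{Im}\Lambda+O(\eta)$. Summing over the blocks produces the Riemann sum for Eq. (14), with error $O(\eta\ell)$. Finally, let $\eta\to0$. ∎

### C. Tunneling between adjacent corners

For $q\in\mathbb Z_4$, let $D_q=\rho^qD$ and $\chi_q=\chi\circ\rho^{-q}$. Let $d_q$ be the corresponding rotation of $d_0=S(x/R)+S(y/R)$. Since $S(\xi)+S(-\xi)=2\sigma$,

$$d_q+d_{q\pm1}\ge2\sigma,\qquad d_q+d_{q+2}=4\sigma. \tag{15}$$

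Within one site of an overlap $D_q\cap D_{q'}$ with $q\ne q'$, or of an artificial boundary of some $D_q$,

$$d_{q''}\ge S(\tfrac12)-o(1)\qquad\text{for every }q''. \tag{16}$$

Fix $0<\delta<\min\{S(\frac12),\,S(-\frac12)-\sigma\}$. Letting $\vartheta\to1$ in Lemma 1 shows that each particle of corner $q$ carries a factor at most $e^{-Rd_q+o(R)}$.

Define the hopping amplitude between corners by

$$t_c=\sum_{z\notin D,\ z'\in D}\overline{\chi_1(z)}\,M(z,z')\,\chi_0(z').$$

It is the value, at the left boundary of $D$, of the Wronskian

$$\mathcal J(x)=\sum_y\Big[(1+i\lambda y)\overline{\chi_1(x,y)}\chi_0(x+1,y)-(1-i\lambda y)\overline{\chi_1(x+1,y)}\chi_0(x,y)\Big].$$

By Eq. (9), the differences $\mathcal J(x)-\mathcal J(x-1)$ contain only products of one $\chi$ with the source of the other. Equations (15) and (16) therefore give $t_c=\mathcal J(x_*)+O(e^{-(2\sigma+\delta)R})$.

Equation (10) implies $\chi_1(x,y)=\overline{\chi(-x,y)}$. By Proposition 5, the two terms of $\mathcal J(x_*)$ are then asymptotic to

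$$J_1e^{\pm\kappa(0)}\,e^{2iR\theta_1-2\sigma R}\,c_{x_*}^2\,\ell^{-1}\int_0^\infty\zeta^2u_0^2\,d\zeta .$$

Using Eq. (11), we obtain

$$t_c=(1+o(1))\,\frac{\Gamma(0)\,c_{x_*}^2}{\ell\,b(0)}\,e^{2iR\theta_1-2\sigma R}. \tag{17}$$

In particular, $|t_c|=e^{-2\sigma R+O(\ell)}$ never vanishes. We define

$$\mathcal N=\frac2\pi\big[2R\theta_1+2\arg c_{x_*}-\arg b(0)\big]. \tag{18}$$

This function is continuous in $\omega$, and it obeys Eq. (2) by Eq. (14). Furthermore, $\arg t_c=\pi\mathcal N/2+o(1)$ modulo $2\pi$.

## VI. Many-particle analysis

### A. Reduction to four corners

We treat $n$ and $n-1$ together by allowing $4k+r$ particles with $0\le r\le4$. For $A\subset\mathbb Z_4$ with $|A|=r$, place a rotated copy of $\Phi_{k+1}$ at each corner in $A$ and a copy of $\Phi_k$ at each other corner. Let $\Phi_A$ be the bosonic product of these four states, projected onto the hard-core space if $U=\infty$. Put $E_*=re_{k+1}+(4-r)e_k$.

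**Lemma 6.** *Exactly $\binom4r$ eigenvalues lie below $E_*+c/R$. Their spectral subspace has an orthonormal basis within $O(e^{-(\sigma+\delta)R})$ of the $\Phi_A$. In this basis,*

$$H-E_*=-\sum_{q}\big(t_c\,s_{q+1}^\dagger s_q+\mathrm{h.c.}\big)+O(e^{-(2\sigma+\delta)R}), \tag{19}$$

*where $s_q^\dagger$ is the hard-core operator that adds $q$ to $A$.*

*Proof.* Choose smooth real functions $f_q$ of $z/R$, supported in $D_q$, with $\sum_qf_q^2=1$. Localizing every particle with these functions changes the energy by $O(R^{-2})$, by the IMS localization formula. Drop the repulsion between particles assigned to different corners.

By Lemma 2, any occupation pattern other than those labeled by $A$ costs at least $c/R$. Within each pattern $A$, orthogonality to the product ground state costs at least $c\ell^{-2}$. By Bose symmetry, this is one linear condition for each $A$. Thus at most $\binom4r$ eigenvalues lie below $E_*+c/R$.

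Expand $\Phi_A$ as a sum over assignments $(q_1,q_2,\dots)$ of the labeled particles to corners. Each term is bounded by $\exp[-R\sum_ad_{q_a}(z_a)+o(R)]$. The residual $(H-E_*)\Phi_A$ consists of two kinds of terms, which obey the same bound:

- *Boundary terms*, in which a particle of corner $q$ has hopped just outside $D_q$.
- *Contact terms*, in which particles of different corners are at distance at most one.

Their norms are at most $e^{-RS(-1/2)+o(R)}$ and $e^{-2\sigma R+o(R)}$, respectively. Similarly, Eq. (15) gives $\langle\Phi_{A'},\Phi_A\rangle=\delta_{AA'}+O(e^{-2\sigma R+o(R)})$.

We now pair the residual with $\Phi_{A'}$. A contact term carries the exponent $2\sigma$ from the ket. By Eq. (16), it carries at least $2S(\frac12)$ more from the bra. It is therefore within the error in Eq. (19).

In a boundary term, the displaced particle must belong to a different corner in the bra, which costs $2\sigma$. If that corner is the opposite one, or if a second particle changes its assignment, the cost is at least $4\sigma$. What remains is a single transfer from $q\in A$ to $q\pm1\notin A$.

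In these remaining terms the hard-core constraint between different corners can be omitted, again by Eqs. (15) and (16). The sums over the other particles then factorize and give

$$\langle\chi_{q\pm1},(h-h_{D_q})\chi_q\rangle .$$

By rotation and Eq. (10), this equals $-t_c$ for the upper sign and $-\overline{t_c}$ for the lower sign.

Finally, project the $\Phi_A$ onto the low spectral subspace. This changes the vectors by at most $CR$ times the residual norm. It changes the matrix elements by at most $CR$ times the squared residual norm. Symmetric orthonormalization stays within the stated errors. ∎

By Eq. (17), the error in Eq. (19) is exponentially smaller than $|t_c|$.

### B. Symmetry-commensurate filling

For $r=0$ or $r=4$, there is only one state $\Phi_A$, and it is invariant under rotation. Lemma 6 gives a nondegenerate ground state with $m=0$ and a gap of at least $c/R$, for every $\omega\in I$. This proves Theorem 1(b).

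### C. Symmetry-incommensurate filling

Suppose $|\mathcal N-N|\le\frac12-\varepsilon$. Write $t_c=|t_c|\,i^Ne^{i\phi}$, so that $|\phi|\le\pi/4-\varepsilon$ for large $L$.

For $r=1,3$, the hopping matrix in Eq. (19) has eigenvalues $\pm2|t_c|\cos\phi$ and $\pm2|t_c|\sin\phi$. For $r=2$, these are multiplied by $\sqrt2$, and there are two further eigenvalues equal to zero. In each case the lowest eigenvalue is separated from the others by at least $c\varepsilon|t_c|$. Therefore, up to a global phase,

$$\Psi_{4k+r}=\sum_A\big(C_A\,i^{N\sum_{q\in A}q}+o(1)\big)\Phi_A+O(e^{-(\sigma+\delta)R}). \tag{20}$$

Here $C_A=\frac12$ for $r=1,3$. For $r=2$, $C_A=\frac12$ for opposite corners and $C_A=1/\sqrt8$ for adjacent corners. Equation (20) also holds for $r=0,4$, with $C_A=1$.

Rotation multiplies the leading vector by $i^{Nr}$. Hence $m\equiv nN\pmod4$.

If $4\nmid n$, consecutive values of $N$ give different values of $m$. A nondegenerate ground state cannot change its quasi-angular momentum as $\omega$ varies. There is thus an exact crossing between the first points at which $\mathcal N$ reaches successive integers. Taking $\omega_-$ arbitrarily small and $\omega_+$ arbitrarily large in Eq. (2) completes Theorem 1(c).

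### D. Vortex number and condensate fraction

The expansion used in Lemma 6 shows that $\langle\Phi_B|a_z|\Phi_A\rangle$ equals $\chi_q(z)$ if $A=B\cup\{q\}$, and zero otherwise, up to $e^{-2\sigma R+o(R)}$. Applying Eq. (20) to $n$ and $n-1$ gives, up to a nonzero constant,

$$\psi_n=\sum_q\big(i^{Nq}+o(1)\big)\chi_q+O(e^{-(\sigma+\delta)R}), \tag{21}$$

with coefficients independent of $z$.

On the top row only $q=0,1$ contribute, and

$$\chi_0(x,R)=\ell^{-2}c_x\,e^{i(R-x)\theta_1-w(x)},\qquad\chi_1(x,R)=\overline{\chi_0(-x,R)} .$$

By Proposition 5, the larger of the two has modulus at least $e^{-\sigma R-O(\ell)}$. The remainder in Eq. (21) is therefore negligible at every site of the row.

For $x\ge0$ we have $|\chi_1/\chi_0|\le Ce^{-cx}$. This follows from Proposition 5 for $x\le R/4$, and from Lemma 1 beyond that point. The mirror statement holds for $x\le0$. The two terms thus compete only at bounded $x$, where Eq. (18) gives

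$$\frac{i^N\chi_1}{\chi_0}=(1+o(1))\,e^{i\varrho-2\kappa(0)x},\qquad\varrho=\frac\pi2(N-\mathcal N)-\arg b(0).$$

Since $0<\arg b(0)<\pi/2$, we have $-3\pi/4<\varrho<\pi/4$. The two terms therefore cannot cancel.

As $x$ decreases, $\arg(1+e^{i\varrho-2\kappa(0)x})$ moves monotonically from $0$ to $\varrho$. Every phase increment of $\psi_n$ along the row is consequently within $o(1)$ of the interval $[\theta_1-3\pi/4,\ \theta_1+\pi/4]$. This interval lies inside $(-\pi,\pi)$, so these are the increments that define $W$. Their sum is

$$2R\theta_1+2\arg c_{x_*}+\varrho+o(1)=\frac\pi2N+o(1).$$

The other three sides give the same result. Since $W$ is an integer, $W=N$. This completes Theorem 1(a).

Because $\Phi_k=\varphi^{\otimes k}+o(1)$, the one-body density matrix is supported, up to $o(1)$, on the four rotated copies of $\varphi$. Its diagonal entries are $n/4$, and its off-diagonal entries are $(k+1)\langle s_q^\dagger s_{q'}\rangle$. After the phases $i^{Nq}$ are removed, Eq. (20) gives the following values of $\langle s_q^\dagger s_{q'}\rangle$:

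| $r$ | adjacent corners | opposite corners |
|---|---|---|
| $1,3$ | $1/4$ | $1/4$ |
| $2$ | $1/\sqrt8$ | $1/4$ |
| $4$ | $0$ | $0$ |

The largest eigenvalue is the row sum, as stated in Theorem 1(d).

For $n\le3$ we have $k=0$, and $a_z\Phi_A=\sum_{q\in A}\chi_q(z)\Phi_{A\setminus q}$ up to $e^{-2\sigma R+o(R)}$. The leading eigenvector $f$ is proportional to $\langle a(f)\Psi_n,a_z\Psi_n\rangle$, where $a(f)$ annihilates a particle in $f$. It therefore has the form (21), and its winding is $N$. This completes the proof of Theorem 1. ∎

## VII. Conclusions

We have determined the ground state of a fixed number of repulsive bosons in a large rotating square lattice. Repulsion distributes the particles as evenly as possible among the corners, and any surplus particles move on a four-site ring. The phase of their hopping fixes both the vortex number and the quasi-angular momentum. This establishes the selection rule of Ref. [1] for large two-dimensional lattices. It also sharpens the limit of $L-1$ vortices to the curve in Eq. (2), whose $L^{1/3}$ term arises because the particles tunnel at a distance of order $L^{1/3}$ from the wall.

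One feature of small lattices does not persist. For four particles on a $4\times4$ lattice, Ref. [1] found a condensate fraction of 60–74%. On a large lattice this fraction tends to $1/4$.

These results concern the lowest-band Hamiltonian (1). Theorem 1 keeps $n$ fixed and $\omega$ in a compact interval, while Theorem 2 takes $\Omega$ large at fixed $L$ and finite $U$. We have not proved $W\le L-1$ between these regimes. The vortex number at a fixed positive filling and finite $\omega$ also remains open.
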